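\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}
\hypersetup{hidelinks}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}\newcommand{\QQ}{\mathbb Q}
\newcommand{\eps}{\varepsilon}\newcommand{\bw}{\mathbf w}
\title[Carleson's theorem for Daubechies wavelet packets]{Carleson's theorem for Daubechies wavelet packets\\on almost every grid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
The wavelet packets of a Daubechies filter of length at least four are
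continuous analogues of the Walsh functions, but they are not uniformly
bounded, and Nielsen recently showed that they are not a Schauder basis
of $L^p(\R)$ for any $p\ne2$. We prove that Carleson's theorem
nevertheless holds for almost every position of the dyadic grid. For
each filter there are exponents $p_0<2<p_1$ such that, if
$f\in L^p(\R)$ and $p>p_0$, the packet expansion of almost every
translate of $f$ converges almost everywhere, and also in $L^p$ when
$p<p_1$. The translation-invariant packet expansion satisfies the full
Carleson--Hunt theorem for $1<p<\infty$. On a fixed grid Hunt's theorem
is false: expansions can diverge almost everywhere for every $p<2$, and
in every Orlicz class with $\Phi(x)=o(x^2/\log x)$. The case of a fixed
grid and $p\ge2$ is left open. The positive results come from an
averaged maximal inequality for the packet projections whose constant
decays exponentially in the binary digit sum of the frequency index.
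\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Wavelet packets}
Fix $m\ge2$ and put $d=2m-1$. By a Daubechies filter of length $2m$ we
mean a real sequence $a=(a_0,\ldots,a_d)$, extended by zero, whose
symbol $m_0(\xi)=\frac12\sum_ka_ke^{-ik\xi}$ satisfies $m_0(0)=1$ and
\begin{equation}\label{eq:magnitude}
 |m_0(\xi)|^2=1-\varrho(\xi),\qquad
 \varrho(\xi)=\frac{\int_0^\xi\sin^{2m-1}u\,du}{\int_0^\pi\sin^{2m-1}u\,du}.
\end{equation}
The phase is not prescribed, so the extremal-phase and the
least-asymmetric filters are both included. For such a filter
$a_0a_d\ne0$. Its scaling function $\phi$ is continuous, is supported in
$[0,d]$ and has integral one, and the integer translates of $\phi$ are
orthonormal and sum to one; see \cite{D88,D92} and the proof of
\cite[Proposition~6.1]{N26}.

Fix an odd integer $D$ and set $a^0_k=a_k$ and $a^1_k=(-1)^ka_{D-k}$.
The usual choices are $D=d$ and, as in \cite{N26}, $D=1$. The symbol
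$m_1$ of $a^1$ satisfies $|m_1(\xi)|^2=\varrho(\xi)=1-\varrho(\xi+\pi)$.
The wavelet packets are given by
\begin{equation}\label{eq:recursion}
 w_0=\phi,\qquad w_{2n+\eps}(x)=\sum_ka^\eps_kw_n(2x-k),
 \quad n\ge0,\quad\eps\in\{0,1\}.
\end{equation}
Their integer translates form an orthonormal basis of $L^2(\R)$
\cite{CMW}. For $n=\sum_{i\ge0}\eps_i2^i$ in binary notation we write
\[
 s(n)=\sum_i\eps_i,\qquad n_r=\lfloor n/2^r\rfloor.
\]
Let $w_n^\circ$ denote the packets for $D=d$, which are supported in
$[0,d]$. Induction in \eqref{eq:recursion} gives
\begin{equation}\label{eq:shift}
 w_n=w_n^\circ(\cdot-\sigma_n),\qquad
 \sigma_n=(D-d)\sum_i\eps_i2^{-i-1}.
\end{equation}
Thus both masks and all packets are supported in $[-R,R]$, where
$R=d+|D-d|$. Unless otherwise indicated, constants depend only on $a$
and $D$.

\subsection{Partial sums and the convergence problem}
Place the origin of the dyadic grid at $t\in\R$. For $j,n\ge0$ and
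locally integrable $f$, define
\[
 P^t_{j,n}f(x)=2^j\sum_k\bigl\langle f,w_n(2^j(\cdot-t)-k)\bigr\rangle\,
 w_n(2^j(x-t)-k),\qquad S^t_N=\sum_{n<N}P^t_{0,n}.
\]
Then $S_N^0f$ is the $N$th partial sum of the packet expansion of $f$.
Moving the grid amounts to translating the function, because
$S^t_Nf(x)=S^0_N[f(\cdot+t)](x-t)$. These operators have period one in
$t$. Their average
\[
 \overline S_Nf=\int_0^1S^t_Nf\,dt=\sum_{n<N}f*\widetilde w_n*w_n,
 \qquad \widetilde w_n(x)=w_n(-x),
\]
is the partial sum of the translation-invariant, or undecimated, packet
expansion.

For the Haar filter $S_N^0f$ is a Walsh--Fourier sum, and it converges
almost everywhere whenever $f\in L^p$, $p>1$. We ask how much of this
remains true for the Daubechies filters.

The splitting identity $P^t_{j+1,n}=P^t_{j,2n}+P^t_{j,2n+1}$ shows that
$P^t_{j,n}$ is the sum of the $P^t_{0,l}$ over $2^jn\le l<2^j(n+1)$.
Hence, if $N$ has binary digits $\eps_j$,
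\begin{equation}\label{eq:binary}
 S^t_N=\sum_{j:\,\eps_j=1}P^t_{j,N_j-1},\qquad N_j=\lfloor N/2^j\rfloor.
\end{equation}
The digit sums $s(N_j-1)$ occurring here are $0,1,\ldots,s(N)-1$, each
exactly once. Therefore
\begin{equation}\label{eq:domination}
 \sup_N|S^t_Nf|\le\sum_{s\ge0}M^t_sf,\qquad
 M^t_sf:=\sup\bigl\{|P^t_{j,n}f|:j\ge0,\ s(n)=s\bigr\}.
\end{equation}
For fixed $t$ the $L^2$ norm of every $M^t_s$ is at least one, as one
sees by testing on a single packet. After averaging in $t$, however,
the norms decay exponentially.

\subsection{Main result}
Parts (i) and (ii) below are the positive results. Part (iii) shows that
for $p<2$ the exceptional grids cannot be removed.

\begin{theorem}\label{thm:main}
For every Daubechies filter of length at least four there are constants
$C<\infty$, $\theta<1$ and $1<p_0<2<p_1<\infty$ with the following
properties.
\begin{enumerate}[label=(\roman*)]
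\item For all $s\ge0$ and $f\in L^2(\R)$,
\[
 \int_0^1\norm{M^t_sf}_2^2\,dt\le C\theta^s\norm f_2^2.
\]
\item For $p_0<p<p_1$,
\begin{equation}\label{eq:carleson}
 \int_0^1\Bigl\lVert\sup_N|S^t_Nf|\Bigr\rVert_p^p\,dt\le C_p\norm f_p^p.
\end{equation}
If $f\in L^p(\R)$ and $p_0<p\le\infty$, then for almost every $t$ we have
$S^t_Nf\to f$ almost everywhere, and also in $L^p(\R)$ if $p<p_1$.
\item Let $\Phi$ be a Young function with $\Phi(x)=o(x^2/\log x)$ as
$x\to\infty$. There is $f\in L^1(\R)$ with $\int\Phi(|f|)<\infty$ such
that $\sup_N|S^0_Nf|=\infty$ almost everywhere. In particular, such an
$f$ exists in $\bigcap_{1\le p<2}L^p(\R)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:invariant}
For every $1<p<\infty$ and every $f\in L^p(\R)$,
\[
 \Bigl\lVert\sup_N|\overline S_Nf|\Bigr\rVert_p\le C_p\norm f_p,
\]
and $\overline S_Nf\to f$ almost everywhere and in $L^p(\R)$.
\end{corollary}

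\begin{proof}
Define $\overline M_s$ as in \eqref{eq:domination}, using the operators
$\int_0^1P^t_{j,n}\,dt$. These are convolutions with
$2^j(\widetilde w_n*w_n)(2^j\cdot)$, and
$|\widetilde w_n*w_n|\le\mathbf 1_{[-d,d]}$. Thus
$\overline M_sf\le Cf^*$ for all $s$, where $f^*$ is the
Hardy--Littlewood maximal function. On $L^2$, part~(i) bounds the norm
of $\overline M_s$ by $C\theta^{s/2}$. By interpolation the norms decay
exponentially on every $L^p$, $1<p<\infty$, and \eqref{eq:binary} gives
the maximal inequality. For $f\in C_c(\R)$, almost everywhere
convergence follows from part~(ii) by dominated convergence in $t$. The
maximal inequality extends it to $L^p$ and gives convergence in norm.
\end{proof}

The null set of grids in part~(ii) depends on $f$. We do not decide
whether $S^0_Nf\to f$ almost everywhere for every $f\in L^2(\R)$.
Part~(iii) shows that such a theorem could not be extended by more than
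one logarithm. The restriction on $p$ in \eqref{eq:carleson} is
necessary: the inequality fails for $p$ near $1$ and for large $p$
(Proposition~\ref{prop:range}).

\subsection{Previous results}
Carleson \cite{Carleson} and Hunt \cite{Hunt} proved almost everywhere
convergence of trigonometric Fourier series in $L^2$ and in $L^p$,
$p>1$. Billard \cite{Billard} and Sj\"olin \cite{Sjolin} did the same for
Walsh series. For wavelet series, and hence for the subsequence
$S^0_{2^J}f$, the question is settled by a kernel estimate \cite{KKR}.
The results closest to ours are those of Nielsen, who proved almost
everywhere convergence for Walsh-type packets, where all but finitely
many of the filters in a nonstationary construction are Haar filters
\cite{N00}, and for the Shannon packets \cite{N02}. Those systems
inherit their behaviour from the Walsh and trigonometric systems.

For a smooth filter used at every step, the known results are negative.
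Coifman, Meyer and Wickerhauser \cite{CMW} discovered that the packets
lose their frequency localization, and S\'er\'e \cite{Sere} related the
loss to the binary digits of $n$. Growth of $L^p$ norms for finite
filters was studied in \cite{NRMI,NZ}. Following the length-four case
\cite{NACHA}, Nielsen \cite{N26} proved the conjecture of \cite{NZ}: for
every Daubechies filter the $L^p$ norms grow exponentially in the mean
when $p>2$, and no enumeration of the system is a Schauder basis of
$L^p(\R)$ when $p\ne2$. Theorem~\ref{thm:main}(ii) shows that, for $p$
near $2$, a given function can exhibit this failure for the sums $S_N^t$
only on a null set of grids. Part~(iii) strengthens the failure for
$p<2$ to divergence almost everywhere. To our knowledge, no earlier
almost everywhere convergence theorem for these expansions goes beyond
the general theory of orthogonal series, and no almost everywhere
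divergent example was known.

Averaging over dyadic grids is a familiar device in harmonic analysis
\cite{GJ,NTV}. In signal processing it appears as cycle spinning
\cite{CD}.

\subsection{Strategy}
The usual proofs of Carleson's theorem need wave packets of uniformly
bounded height, which \cite{N26} excludes here. We show instead that,
on a typical grid, the supremum defining $M^t_sf$ is much smaller than
the corresponding square function. The digits of $n$ are cut into
blocks containing $L$ ones each, and there are three main steps.
\begin{itemize}
\item \emph{The coefficients.} After a random translation, no function
can concentrate its coefficients on a single choice of the digits in a
block. Maximizing over these digits gains a factor that is exponentially
small in $L$, and the gains from different blocks multiply
(Lemma~\ref{lem:blocks}). The one-step inequality is modelled on the
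uncertainty relation for two anticommuting observables.
\item \emph{The packets.} We bound $w_n^2$ by a sum of functions, each of
which ignores the digits in a certain set of blocks
(Proposition~\ref{prop:majorant}). This adapts the splitting technique
of Doeblin and Nummelin for Markov chains \cite{Nummelin}. The relative
cost of ignoring a block does not depend on $L$, so for large $L$ it is
outweighed by the gain in the coefficients.
\item \emph{Divergence.} A packet with widely separated digits behaves
like a product of independent variables. The central limit theorem
gives the counterexample, with independent copies playing the role of
the random translates in Stein's maximal principle \cite{Stein}.
\end{itemize}
Neither Carleson's theorem nor its Walsh version is used. From
\cite{N26} we need only the invertibility of the transition matrices.
Section~\ref{sec:reduction} separates the coefficients from the packets,
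Sections~\ref{sec:uncertainty}--\ref{sec:separated} carry out the three
steps, and Section~\ref{sec:conclusion} proves the theorem.
Section~\ref{sec:further} discusses the range of exponents, the
ordering, and other filters.

\section{From projections to undecimated coefficients}\label{sec:reduction}

Iterating \eqref{eq:recursion} gives
\begin{equation}\label{eq:cascade}
 w_n(x)=\sum_kq_r(k)\,w_{n_r}(2^rx-k),\qquad
 q_0=\delta_0,\quad q_{r+1}(k)=\sum_lq_r(l)\,a^{\eps_r}_{k-2l}.
\end{equation}
The sequence $q_r$ depends only on $\eps_0,\ldots,\eps_{r-1}$. When these
digits vanish we denote it by $q_r^0$. It is supported in $[0,d2^r]$,
and the case $n=0$ shows that
$q^0_r(k)=\int\phi(2^{-r}(z+k))\phi(z)\,dz$. In particular $q_r^0$ is
bounded uniformly in $r$. A run of zero digits therefore costs only a
constant factor, which gives a crude bound for use in interpolation.

\begin{lemma}\label{lem:crude}
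There is $C_0$ such that $M^t_sf\le C_0^{s+1}f^*$ for all $s$ and $t$.
\end{lemma}
\begin{proof}
At each point at most $2R+1$ terms in \eqref{eq:cascade} are nonzero.
Hence $\norm{w_{2^rn}}_\infty\le C\norm{w_n}_\infty$ for all $r$, and
$\norm{w_{2n+1}}_\infty\le C\norm{w_n}_\infty$. It follows that
$\norm{w_n}_\infty\le C^{s(n)+1}$ with a larger $C$. The kernel of
$P^t_{j,n}$ vanishes for $|x-y|>2R2^{-j}$ and is bounded by
$(2R+1)2^j\norm{w_n}_\infty^2$.
\end{proof}

The undecimated coefficients of $f$ are the functions
\[
 F_{j,n}(y)=2^j\int f(z)\,w_n(2^j(z-y))\,dz,
\]
so that $P^t_{j,n}f(x)=\sum_kF_{j,n}(t+2^{-j}k)\,w_n(2^j(x-t)-k)$.
Integration in $t$ turns the arguments of the two factors into
independent variables. The next lemma records this and removes the
trailing zeros of $n$.

\begin{lemma}\label{lem:reduction}
Let $s\ge1$ and
$H_j(y,u)=\sup\{|F_{j,n}(y)w_n(u)|:n\text{ odd},\ s(n)=s\}$. Then
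\[
 \int_0^1\norm{M^t_sf}_2^2\,dt\le C\sum_{j\ge0}\iint_{\R^2}H_j(y,u)^2\,dy\,du.
\]
\end{lemma}
\begin{proof}
Every projection in the definition of $M^t_s$ has the form
$P^t_{j-r,2^rn}$ with $n$ odd, $s(n)=s$ and $0\le r\le j$. By
\eqref{eq:cascade},
\[
 P^t_{j-r,2^rn}f(x)=\sum_{k,k'}K_r(k,k')\,F_{j,n}(t+2^{-j}k')\,w_n(2^j(x-t)-k),
\]
where $K_r(k,k')=2^{-r}\sum_lq^0_r(k-2^rl)q^0_r(k'-2^rl)$. This kernel
is bounded by $C2^{-r}$ and vanishes for $|k-k'|>d2^r$. Let
\[
 \mathcal M_jg(y)=\sup_{J\ge0}\frac1{2J+1}\sum_{|l|\le J}|g(y+2^{-j}l)|.
\]
By the discrete maximal theorem on each coset of $2^{-j}\Z$, these
operators are uniformly bounded on $L^2(\R)$. Let $\mathcal M_j$ act on
the first variable of $H_j$. Since at most $2R+1$ values of $k$
contribute above,
\[
 M^t_sf(x)^2\le C\sum_{j\ge0}\sum_k
 (\mathcal M_jH_j)\bigl(t+2^{-j}k,\,2^j(x-t)-k\bigr)^2.
\]
Integrate first in $x$ and then in $t$, using
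$\int_0^12^{-j}\sum_kg(t+2^{-j}k)\,dt=\int_\R g$ for $j\ge0$. The result
is $C\sum_j\iint(\mathcal M_jH_j)^2$, which is at most
$C'\sum_j\iint H_j^2$.
\end{proof}

\section{An uncertainty inequality for shifted filter banks}\label{sec:uncertainty}

For $\eps,\eta\in\{0,1\}$ and $c\in\ell^2(\Z)$, put
\[
 (Q_{\eps,\eta}c)(l)=2^{-1/2}\sum_ka^\eps_k\,c(2l+\eta+k).
\]
Here $\eps$ selects the filter and $\eta$ the position of the grid. For
each $\eta$ the filter bank preserves energy:
$\norm{Q_{0,\eta}c}^2+\norm{Q_{1,\eta}c}^2=\norm c^2$. We first show that,
for random positions, a branch with many high-pass steps rarely receives
a substantial part of the energy.

\begin{lemma}\label{lem:uncertainty}
There are $\lambda>1$ and $C$ such that, for all $\ell\ge1$ and
$c\in\ell^2(\Z)$,
\[
 2^{-\ell}\sum_{\eps,\eta\in\{0,1\}^\ell}\lambda^{\eps_1+\cdots+\eps_\ell}
 \norm{Q_{\eps_\ell,\eta_\ell}\cdots Q_{\eps_1,\eta_1}c}^4\le C\norm c^4.
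\]
\end{lemma}
\begin{proof}
In this proof $d\xi$ denotes normalized measure on $\R/2\pi\Z$. Let
$\widehat c(\xi)=\sum_lc(l)e^{-il\xi}$ and $d\nu_c=|\widehat c|^2d\xi$. We have
\begin{equation}\label{eq:alias}
 \widehat{Q_{\eps,\eta}c}(2\xi)=2^{-1/2}e^{i\eta\xi}
 \Bigl(\overline{m_\eps(\xi)}\,\widehat c(\xi)
 +(-1)^\eta\,\overline{m_\eps(\xi+\pi)}\,\widehat c(\xi+\pi)\Bigr).
\end{equation}
The cross terms in the squared modulus cancel on averaging over $\eta$.
Thus, for continuous periodic $v$,
\begin{equation}\label{eq:mean}
 \frac12\sum_\eta\int v\,d\nu_{Q_{\eps,\eta}c}
 =\int v(2\xi)\,|m_\eps(\xi)|^2\,d\nu_c(\xi).
\end{equation}

(a) \emph{One step.} Let $\norm c=1$, and write
\[
 b_{\eps,\eta}=\norm{Q_{\eps,\eta}c}^2,\qquad \chi=1-2\varrho,\qquad
 x(\xi)=|\widehat c(\xi)|,\qquad y(\xi)=|\widehat c(\xi+\pi)|.
\]
Note that $\chi(\xi+\pi)=-\chi(\xi)$ and
$2|m_0(\xi)m_0(\xi+\pi)|=\sqrt{1-\chi(\xi)^2}$. By \eqref{eq:alias},
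$b_{0,\eta}-b_{1,\eta}=2b_{0,\eta}-1=X+(-1)^\eta Y$, where
\[
 X=\int\chi\,\frac{x^2-y^2}2\,d\xi,\qquad
 |Y|\le\int\sqrt{1-\chi^2}\,xy\,d\xi.
\]
The plane vector $(\frac12(x^2-y^2),xy)$ has length $\frac12(x^2+y^2)$.
Minkowski's inequality and the Cauchy--Schwarz inequality therefore give
\[
 X^2+Y^2\le\Bigl(\int\max(\chi^2,1-\chi^2)^{1/2}\,d\nu_c\Bigr)^2
 \le\int\max(\chi^2,1-\chi^2)\,d\nu_c.
\]
With $\zeta=\frac12\min(\chi^2,1-\chi^2)$ we obtain
\begin{equation}\label{eq:onestep}
 \frac12\sum_{\eps,\eta}b_{\eps,\eta}^2=\frac{1+X^2+Y^2}2\le1-\int\zeta\,d\nu_c.
\end{equation}

(b) \emph{A weight.} By \eqref{eq:magnitude}, $\varrho$ is even,
increases strictly on $[0,\pi]$, and is comparable to $|\xi|^{2m}$
there. So $\zeta$ vanishes exactly at $0$, $\pi$ and $\pm\pi/2$. Put
$v(\xi)=\varrho(\xi)+2\varrho(2\xi)$. We claim that for some $\gamma>0$
and $\lambda>1$,
\begin{equation}\label{eq:weight}
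 (\lambda-1)\varrho(\xi)+\gamma\lambda v(2\xi)\le\zeta(\xi)+\gamma v(\xi)
 \qquad\text{for all }\xi.
\end{equation}
Since $v(0)=0$, $v(\pi)=1$ and $v(\pm\pi/2)=5/2$, we have
$v(\xi)-v(2\xi)\ge1/2$ on an open neighbourhood $U$ of
$\{\pi,\pm\pi/2\}$. Outside $U$ the ratio $\zeta/\varrho$ has a positive
lower bound, because $\zeta=2\varrho(1-\varrho)$ near $0$. Moreover,
$v(2\xi)\le C\varrho(\xi)$ everywhere. Hence, for small $\gamma>0$, there
is $\delta>0$ with
\[
 \zeta(\xi)+\gamma\bigl(v(\xi)-v(2\xi)\bigr)\ge\delta\varrho(\xi)
 \qquad\text{for all }\xi.
\]
Any $\lambda>1$ with $(\lambda-1)(1+\gamma C)\le\delta$ now satisfies
\eqref{eq:weight}.

(c) \emph{Iteration.} Let $V(c)=\norm c^4+\gamma\norm c^2\int v\,d\nu_c$.
If $\norm c=1$, then $b_{\eps,\eta}\le1$, and
\eqref{eq:mean}--\eqref{eq:weight} give
\[
 \frac12\sum_{\eps,\eta}\lambda^\eps V(Q_{\eps,\eta}c)
 \le1+\int\bigl(-\zeta(\xi)+(\lambda-1)\varrho(\xi)
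 +\gamma\lambda v(2\xi)\bigr)\,d\nu_c\le V(c).
\]
By homogeneity the left side is at most $V(c)$ for every $c$. Apply this
$\ell$ times and use $\norm c^4\le V(c)\le(1+3\gamma)\norm c^4$.
\end{proof}

On $L^2(\R)$ define the commuting convolution operators
\[
 A^\eps_ig(y)=\frac12\sum_ka^\eps_k\,g(y+2^{-i-1}k),
\]
with multipliers $\overline{m_\eps(2^{-i-1}\xi)}$. By \eqref{eq:recursion},
\begin{equation}\label{eq:Frecursion}
 F_{j,2n+\eps}=A^\eps_jF_{j+1,n}.
\end{equation}
For $L\ge1$ and $0\le j<j'$, let $\mathcal E_L(j,j')$ be the set of
binary words $\omega=(\eps_i)_{j\le i<j'}$ that contain exactly $L$ ones
and have $\eps_j=1$. For such a word put
$A^\omega=\prod_{j\le i<j'}A_i^{\eps_i}$.

The next lemma converts Lemma~\ref{lem:uncertainty} into a maximal
inequality for several blocks at once. It uses the tensorization
argument familiar from hypercontractivity \cite{Beckner}.

\begin{lemma}\label{lem:blocks}
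There is $C_1$, independent of $L$, such that the following holds with
$\beta_L=C_1\lambda^{-L/2}$. If $\mathcal E_1,\ldots,\mathcal E_q$ are
nonempty sets of the form $\mathcal E_L(j,j')$, then
\[
 \Bigl\lVert\max_{\omega_1\in\mathcal E_1,\ldots,\omega_q\in\mathcal E_q}
 |A^{\omega_1}\cdots A^{\omega_q}g|\Bigr\rVert_2^2\le\beta_L^q\norm g_2^2.
\]
\end{lemma}
\begin{proof}
Consider first one set $\mathcal E=\mathcal E_L(j,j')$, and put
$\ell=j'-j$ and $\delta=2^{-j'}$. For $\omega\in\mathcal E$ and
$\tau=\sum_{i=1}^\ell\eta_i2^{i-1}$, define
\[
 (\mathcal Kc)(\tau,\omega)=2^{-\ell/2}
 \bigl(Q_{\eps_j,\eta_\ell}\cdots Q_{\eps_{j'-1},\eta_1}c\bigr)(0).
\]
If $c(z)=g(y+\delta z)$, then
$(Q_{\eps,\eta}c)(l)=2^{1/2}A^\eps_{j'-1}g(y+\delta\eta+2\delta l)$.
Repeating this $\ell$ times gives
\begin{equation}\label{eq:sampling}
 (\mathcal Kc)(\tau,\omega)=A^\omega g(y+\delta\tau).
\end{equation}
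Only the values of $c$ on $Z=\{z\in\Z:|z|\le(R+1)2^\ell\}$ enter into
$\mathcal Kc$. Give $Z$ and $\{0,\ldots,2^\ell-1\}$ their uniform
probability measures, and give $\mathcal E$ counting measure. Every word
in $\mathcal E$ has $L$ ones, so Lemma~\ref{lem:uncertainty} yields
\[
 \norm{\mathcal Kc}_{L^4}^2\le2^{-\ell}(C\lambda^{-L})^{1/2}\sum_{z\in Z}|c(z)|^2
 \le\beta_L\norm c_{L^2(Z)}^2
\]
for a suitable $C_1$.

Now form $\mathcal K_i$ and $\delta_i$ for each $\mathcal E_i$. By
Minkowski's inequality
$\norm{\cdot}_{L^4(L^2)}\le\norm{\cdot}_{L^2(L^4)}$, the norm of
$\mathcal K_1\otimes\cdots\otimes\mathcal K_q$ from $L^2$ to $L^4$ is at
most the product of the norms of the factors. Apply this operator to
$c(z_1,\ldots,z_q)=g(y+\sum_i\delta_iz_i)$, and use \eqref{eq:sampling}
in each variable. Writing $\E$ for uniform averages and
$y_\tau=y+\sum_i\delta_i\tau_i$, we get
\begin{align*}
 \E_\tau\max_\omega|A^{\omega_1}\cdots A^{\omega_q}g(y_\tau)|^2
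 &\le\Bigl(\E_\tau\sum_\omega|A^{\omega_1}\cdots A^{\omega_q}g(y_\tau)|^4\Bigr)^{1/2}\\
 &\le\beta_L^q\,\E_z\Bigl|g\Bigl(y+\sum_i\delta_iz_i\Bigr)\Bigr|^2.
\end{align*}
Integration in $y$ completes the proof.
\end{proof}

We shall also have to sum over the endpoints of the blocks. For
$\xi\in\R$, let $\PP_\xi$ be the law of independent digits
$(\eps_i)_{i\ge0}$ with
$\PP_\xi(\eps_i=1)=\varrho_i:=\varrho(2^{-i-1}\xi)$. Put
\[
 \mu_\xi(j,j')=\sum_{\omega\in\mathcal E_L(j,j')}\ \prod_{j\le i<j'}
 |m_{\eps_i}(2^{-i-1}\xi)|^2.
\]
This is the probability that, reading downwards from position $j'-1$,
the $L$th one is met at position $j$.

\begin{lemma}\label{lem:endpoints}
There is $C_2$ such that, for all $L$, $j'$ and $\xi$,
\[
 \sum_{0\le j<j'}\mu_\xi(j,j')\le1,\qquad
 \sum_{0\le j<j'}\mu_\xi(j,j')^{1/2}\le C_2L.
\]
\end{lemma}
\begin{proof}
The first sum adds probabilities of disjoint events. For the second, let
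$Z_j=\sum_{j<i<j'}\eps_i$ and $\Lambda_j=\sum_{j<i<j'}\varrho_i$. The
expectation of $2^{-Z_j}$ is at most $e^{-\Lambda_j/2}$, so
\[
 \mu_\xi(j,j')=\varrho_j\,\PP_\xi(Z_j=L-1)
 \le\varrho_j\min(1,2^Le^{-\Lambda_j/2}).
\]
For an integer $l\ge0$, the set $J_l=\{j:l\le\Lambda_j<l+1\}$ consists
of consecutive integers, and $\sum_{j\in J_l}\varrho_j<2$. Let
$x_j=\operatorname{dist}(2^{-j-1}\xi,2\pi\Z)$. If $x_j>\pi/2$ then
$\varrho_j>1/2$, which happens for at most three $j\in J_l$. If
$x_j\le\pi/2$ then $x_{j-1}=2x_j$. The remaining indices in $J_l$ thus
form at most four runs, and on each run the $x_j$ form a geometric
progression with sum at most $\pi$. Since $\varrho_j^{1/2}\le Cx_j$, we
conclude that $\sum_{j\in J_l}\varrho_j^{1/2}\le C$. The second sum is
therefore at most $C\sum_{l\ge0}\min(1,2^{L/2}e^{-l/4})\le C_2L$.
\end{proof}

\section{Local energy and majorants for the packets}\label{sec:majorants}

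We take $D=d$ until the statement of Proposition~\ref{prop:majorant}.
For $0\le u<1$ let $\bw_n(u)$ be the column vector
$(w_n(u+\alpha))_{\alpha=0}^{d-1}$. Put
\[
 W_n(x)=\sum_kw_n(x+k)^2=|\bw_n(\{x\})|^2,
\]
where $\{x\}$ is the fractional part. The transition matrices
\[
 (T^\eps_\eta)_{\alpha\beta}=a^\eps_{\eta+2\alpha-\beta},
 \qquad0\le\alpha,\beta<d,\quad\eps,\eta\in\{0,1\},
\]
express \eqref{eq:recursion} in the form
\begin{equation}\label{eq:vector}
 \bw_{2n+\eps}\bigl((\eta+u)/2\bigr)=T^\eps_\eta\,\bw_n(u),\qquad0\le u<1.
\end{equation}
If the polynomial $\sum_ka^\eps_kz^k$ has degree $d$, nonzero constant
term and no pair of opposite roots, then $T_0^\eps$ and $T_1^\eps$ are
invertible \cite[Lemma~2.1]{N26}; see also \cite{P06}. The quadrature
mirror identity excludes opposite roots, so this applies to both masks.
Fix $c_0\in(0,1]$ such that $|zT^\eps_\eta|\ge c_0|z|$ for all row vectors
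$z$ and all $\eps,\eta$.

Invertibility and orthonormality together show that the translates of
$w_n$ are locally linearly independent, uniformly in $n$.

\begin{lemma}\label{lem:local}
There is $c_1\in(0,1]$ such that, for all $n$ and all row vectors
$z\in\R^d$,
\begin{equation}\label{eq:local}
 c_1|z|^2\le\int_0^1|z\bw_n(u)|^2\,du\le|z|^2.
\end{equation}
Furthermore,
\begin{equation}\label{eq:smallvalues}
 \lim_{\tau\downarrow0}\ \sup_{|z|=1}
 \bigl|\{u\in[0,1):|z\bw_0(u)|<\tau\}\bigr|=0.
\end{equation}
\end{lemma}
\begin{proof}
The function $g=\sum_\alpha z_\alpha w_n(\cdot+\alpha)$ has norm $|z|$ in
$L^2(\R)$ and equals $z\bw_n$ on $[0,1)$. This gives the upper bound.

For the lower bound write $g=\sum_kq_r(k)w_{n_r}(2^r\cdot-k)$, where
$q_r$ now obeys the recursion in \eqref{eq:cascade} with initial values
$q_0(-\alpha)=z_\alpha$. For $0\le\beta<d$ this recursion reads
\[
 q_{r+1}(2l+\eta-\beta)=\sum_\alpha q_r(l-\alpha)\,a^{\eps_r}_{\eta+2\alpha-\beta},
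\]
and only $0\le\alpha<d$ contribute. Hence, for $0\le l<2^r$, the vector
$(q_r(l-\beta))_{\beta=0}^{d-1}$ equals $z$ times a product of $r$
transition matrices. Fix $r$ with $2^r\ge2d$ and take $l=d-1$. The
orthogonal functions $w_{n_r}(2^r\cdot-k)$, $0\le k<d$, are supported in
$[0,1]$. Bessel's inequality gives
\[
 \int_0^1g^2\ge2^{-r}\sum_{k=0}^{d-1}q_r(k)^2\ge2^{-r}c_0^{2r}|z|^2.
\]

Next let $z\ne0$. By \eqref{eq:local}, the function $z\bw_0$ is nonzero
on a set of measure at least $c_1/\norm{W_0}_\infty$. By
\eqref{eq:vector}, its restriction to any dyadic subinterval is a
rescaled copy of $z'\bw_0$ for some $z'\ne0$. Its zero set thus occupies
a proportion at most $1-c_1/\norm{W_0}_\infty$ of every dyadic
subinterval, and is null by the density theorem. Finally, let $z_i\to z$
be unit vectors and let $\tau_i\to0$. Then
\[
 \{|z_i\bw_0|<\tau_i\}\subseteq
 \bigl\{|z\bw_0|<\tau_i+\norm{W_0}_\infty^{1/2}|z-z_i|\bigr\},
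\]
and the measure of the right side tends to zero. Compactness of the
sphere proves \eqref{eq:smallvalues}.
\end{proof}

Fix $n=\sum_i\eps_i2^i$. For $x\in[0,d)$ with
$\{x\}=\sum_{i\ge1}\eta_i2^{-i}$, let $z_0(x)$ be the coordinate row
vector with index $\lfloor x\rfloor$. Define
\[
 z_r(x)=z_0(x)\,T^{\eps_0}_{\eta_1}\cdots T^{\eps_{r-1}}_{\eta_r},
 \qquad e_r(x)=|z_r(x)|^2.
\]
Let $\mathcal D_r$ be the family of half-open dyadic subintervals of
$[0,d)$ of length $2^{-r}$. The local energy $e_r$ is positive, is
constant on each $I\in\mathcal D_r$, and depends on $n$ only through
$\eps_0,\ldots,\eps_{r-1}$. By \eqref{eq:vector} we have
$w_n(x)=z_r(x)\bw_{n_r}(\{2^rx\})$. The Cauchy--Schwarz inequality and
\eqref{eq:local} give
\begin{equation}\label{eq:energy}
 w_n(x)^2\le e_r(x)\,W_{n_r}(2^rx),\qquad
 c_1\int_Ie_r\le\int_Iw_n^2\le\int_Ie_r\quad(I\in\mathcal D_r).
\end{equation}

A block with $L$ ones may be arbitrarily long. We need a lower bound for
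the local energy that does not depend on this length.

\begin{lemma}\label{lem:half}
For every $L$ there is $\kappa=\kappa(L)\in(0,1)$ with the following
property. If $r<r'$ and at most $L$ of the digits
$\eps_r,\ldots,\eps_{r'-1}$ are ones, then $e_{r'}\ge\kappa e_r$ on at
least half of every $I\in\mathcal D_r$.
\end{lemma}
\begin{proof}
Choose $\tau>0$ so that the supremum in \eqref{eq:smallvalues} is at
most $1/(2L+2)$ and $\kappa_0:=\tau^2/\norm{W_0}_\infty<1$. If
$\eps_i=\cdots=\eps_{i'-1}=0$, then \eqref{eq:vector} gives
\[
 z_i(x)\bw_0(\{2^ix\})=z_{i'}(x)\bw_0(\{2^{i'}x\}).
\]
Hence $e_{i'}\ge\kappa_0e_i$ outside a proportion $1/(2L+2)$ of each
interval in $\mathcal D_i$. If $\eps_i=1$, we use
$e_{i+1}\ge c_0^2e_i$. There are at most $L+1$ maximal runs of zeros, so
$\kappa=c_0^{2L}\kappa_0^{L+1}$ has the required property.
\end{proof}

We can now construct the majorants. The parameter $\kappa$ may be very
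small for large $L$. What matters is that the two other constants are
independent of $L$.

\begin{proposition}\label{prop:majorant}
For any odd $D$ there are constants $c_*\in(0,1)$ and $C_*$ such that the
following holds for every $L$, with $\kappa=\kappa(L)$. Let
$0=r_0<r_1<\cdots<r_k$, and call $n$ admissible if it has at most $L$
ones in each block of positions $[r_{i-1},r_i)$. There are functions
$G_{E,n}\ge0$, for admissible $n$ and $E\subseteq\{1,\ldots,k\}$, such
that
\[
 w_n^2\le\sum_EG_{E,n},\qquad
 \int_\R G_{E,n}\le(C_*\kappa)^{|E|}(1-c_*\kappa)^{k-|E|},
\]
and $G_{E,n}$ does not depend on the digits of $n$ in the blocks
$[r_{i-1},r_i)$ with $i\in E$.
\end{proposition}
\begin{proof}
Put $c_*=c_1/2$ and $C_*=(2|D-d|+1)/c_1$.

(a) \emph{Splitting at the first ignored block.} Assume $D=d$. On
$[0,d)$ define
\[
 \kappa_i=\min\Bigl(1,\kappa\,\frac{e_{r_{i-1}}}{e_{r_i}}\Bigr),\qquad
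 \Pi_i=\prod_{l=1}^i(1-\kappa_l),\qquad
 \Gamma_i=\Pi_{i-1}e_{r_{i-1}},
\]
with $\Pi_0=1$, and extend these functions by zero. Both $\kappa_i$ and
$\Pi_i$ are constant on the intervals of $\mathcal D_{r_i}$. For
$I\in\mathcal D_{r_{i-1}}$, Lemma~\ref{lem:half} and \eqref{eq:energy}
give
\[
 \int_I\kappa_iw_n^2\ge c_1\int_I\min(e_{r_i},\kappa e_{r_{i-1}})
 \ge c_*\kappa\int_Ie_{r_{i-1}}\ge c_*\kappa\int_Iw_n^2.
\]
Multiplying by $\Pi_{i-1}$ and summing over $I$, we obtain
$\int\Pi_iw_n^2\le(1-c_*\kappa)\int\Pi_{i-1}w_n^2$. Together with
\eqref{eq:energy}, this yields
\[
 \int\Pi_iw_n^2\le(1-c_*\kappa)^i,\qquad
 \int\Gamma_i\le c_1^{-1}(1-c_*\kappa)^{i-1}.
\]
On $[0,d)$ we have $1=\Pi_k+\sum_{i=1}^k\Pi_{i-1}\kappa_i$ and
$\kappa_ie_{r_i}\le\kappa e_{r_{i-1}}$. With
$G_{\emptyset,n}=\Pi_kw_n^2$, the first inequality in \eqref{eq:energy}
therefore gives
\begin{equation}\label{eq:split}
 w_n(x)^2\le G_{\emptyset,n}(x)
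 +\kappa\sum_{i=1}^k\Gamma_i(x)\,W_{n_{r_i}}(2^{r_i}x),
\end{equation}
where
\begin{equation}\label{eq:masses}
 \int G_{\emptyset,n}\le(1-c_*\kappa)^k,\qquad
 \int\Gamma_i\le C_*(1-c_*\kappa)^{i-1}.
\end{equation}
The function $\Gamma_i$ is constant on dyadic intervals of length
$2^{-r_{i-1}}$ and depends only on the digits in positions below
$r_{i-1}$.

(b) \emph{General $D$.} The same conclusions hold for general $D$, with
$W_n=\sum_lw_n(\cdot+l)^2$. To see this, apply (a) to $w_n^\circ$, mark
the resulting functions by a circle, and evaluate \eqref{eq:split} at
$x-\sigma_n$. By \eqref{eq:shift}, the number
$2^{r_i}\sigma_n-\sigma_{n_{r_i}}$ is an integer. Hence
\[
 W^\circ_{n_{r_i}}\bigl(2^{r_i}(x-\sigma_n)\bigr)=W_{n_{r_i}}(2^{r_i}x).
\]
Let $\sigma'=(D-d)\sum_{l<r_{i-1}}\eps_l2^{-l-1}$. Then
$\sigma'\in2^{-r_{i-1}}\Z$ and $|\sigma_n-\sigma'|\le|D-d|2^{-r_{i-1}}$, so
\[
 \Gamma_i^\circ(x-\sigma_n)\le\Gamma_i(x):=
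 \sum_{|l|\le|D-d|}\Gamma_i^\circ(x-\sigma'-2^{-r_{i-1}}l).
\]
These functions $\Gamma_i$, together with
$G_{\emptyset,n}=G^\circ_{\emptyset,n}(\cdot-\sigma_n)$, have all the
properties listed at the end of (a).

(c) \emph{Induction on $k$.} For $k=0$ take $G_{\emptyset,n}=w_n^2$. For
$k\ge1$ keep the function $G_{\emptyset,n}$ just constructed. Given
$E\ne\emptyset$, let $i=\min E$. Apply the induction hypothesis to
$n_{r_i}$ and the remaining $k-i$ blocks, shifted by $-r_i$ and still
labelled $i+1,\ldots,k$. Denote the resulting majorants by $G'$, and set
\[
 G_{E,n}(x)=\kappa\,\Gamma_i(x)\sum_{l\in\Z}
 G'_{E\setminus\{i\},n_{r_i}}(2^{r_i}x+l).
\]
Then \eqref{eq:split} gives $w_n^2\le\sum_EG_{E,n}$. Neither factor
depends on the digits in the blocks labelled by $E$. Since $\Gamma_i$ is
constant on dyadic intervals of length $2^{-r_i}$,
\[
 \int G_{E,n}=\kappa\int\Gamma_i\cdot\int G'_{E\setminus\{i\},n_{r_i}},
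\]
and \eqref{eq:masses} gives the stated bound.
\end{proof}

\section{Packets with separated digits}\label{sec:separated}

Let $\T=\R/\Z$ and $\Psi(x)=\sum_kw_1(x-k)$. The sums of $a^1_k$ over even
and over odd $k$ are $1$ and $-1$, so
\[
 \Psi(x)=\sum_l(-1)^l\phi(2x-l),\qquad\Psi(x+\tfrac12)=-\Psi(x).
\]
Orthonormality gives $\int_\T\Psi^2=1$. Being continuous and changing
sign, $\Psi$ has a modulus that takes every value in
$[0,\norm\Psi_\infty]$.

Adding a distant digit to $n$ multiplies $w_n$, approximately, by a
dilate of $\Psi$. This produces products of independent variables.

\begin{lemma}\label{lem:product}
For every $M\ge1$ there is a sequence of tuples of positive integers
$r_1<\cdots<r_M$ along which the following limits hold.
\begin{enumerate}[label=(\alph*)]
\item For $E\subseteq\{1,\ldots,M\}$ and $n(E)=\sum_{i\in E}2^{r_i}$,
\[
 \Bigl\lVert w_{n(E)}-\phi\prod_{i\in E}\Psi(2^{r_i}\cdot)\Bigr\rVert_\infty\to0.
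\]
\item For $\nu\in\{1,2\}$, $g\in L^1(\R^\nu)$ and $h\in C(\T^{\nu M})$,
\[
 \int_{\R^\nu}g(x)\,h(2^{r_1}x,\ldots,2^{r_M}x)\,dx
 \to\int_{\R^\nu}g\int_{\T^{\nu M}}h,
\]
uniformly on compact sets of pairs $(g,h)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $n$ and let $2^r>n$. By \eqref{eq:cascade},
\[
 w_n=\sum_kq_r(k)\phi(2^r\cdot-k),\qquad
 w_{n+2^r}=\sum_kq_r(k)w_1(2^r\cdot-k),
\]
with the same coefficients $q_r(k)=\int w_n(2^{-r}(z+k))\phi(z)\,dz$. As
$w_n$ is uniformly continuous, $q_r(k)=w_n(x)+o(1)$ as $r\to\infty$,
uniformly for $|2^rx-k|\le R$. Thus
$\norm{w_{n+2^r}-w_n\Psi(2^r\cdot)}_\infty\to0$. Choosing
$r_1,\ldots,r_M$ successively, we obtain (a) along a sequence for which
$r_1$ and all gaps $r_{i+1}-r_i$ tend to infinity.

If $h$ is a character, (b) then follows from the Riemann--Lebesgue
lemma. The bilinear forms in (b) have norm at most one, which gives the
general case and the uniformity.
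\end{proof}

The next lemma provides the building blocks for the counterexample. Put
\[
 P^*f=\sup_n|P^0_{0,n}f|,\qquad\text{so that}\qquad P^*f\le2\sup_N|S^0_Nf|.
\]

\begin{lemma}\label{lem:spikes}
For every $\delta\in(0,1)$ there is $C_\delta$ such that, for all large
integers $K$, some continuous $f_K$ supported in $[0,d]$ satisfies
\[
 \norm{f_K}_2^2\le C_\delta K,\qquad|\{f_K\ne0\}|\le e^{-K},\qquad
 |\{x\in[0,1]:P^*f_K(x)>1\}|>1-\delta.
\]
\end{lemma}
\begin{proof}
Let $X=\Psi(U_1)\cdots\Psi(U_{K^2})$, where the $U_i$ are independent and
uniform on $\T$ under a probability $\PP$. Then $X$ is symmetric and
$\E X^2=1$. Under the probability $d\QQ=X^2d\PP$, the variable $\log|X|$
is a sum of $K^2$ independent copies of a fixed variable, with mean
$\mu$ and finite positive variance. By the central limit theorem there
is $c>0$ such that, for large $K$,
\[
 \QQ(-K<\log|X|-\mu K^2\le0)\ge c,\qquad
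 \QQ(\log|X|-\mu K^2>2K)\ge c.
\]
Dividing the first range into $K$ equal parts, we find
$\alpha\le e^{\mu K^2}$ with $\QQ(\alpha<|X|\le e\alpha)\ge c/K$. Hence
$\PP(|X|>\alpha)\ge c/(e^2\alpha^2K)$, and there is an integer
$1\le J\le C_\delta\alpha^2K$ with
\begin{equation}\label{eq:cover}
 \PP(|X|\le\alpha)^J\le\delta/4.
\end{equation}
Let $h(x)=\alpha^{-1}x\chi(|x|)$, where $0\le\chi\le1$ is continuous,
vanishes on $[0,\alpha e^K]$ and equals one on $[\alpha e^{2K},\infty)$.
Then
\[
 \E h(X)=0,\qquad\E h(X)^2\le\alpha^{-2},\qquad
 \gamma:=\E[Xh(X)]\ge c/\alpha.
\]

Apply Lemma~\ref{lem:product} with $M=JK^2$. Partition $\{1,\ldots,M\}$
into sets $E_1,\ldots,E_J$ of size $K^2$, and put
\[
 X_l(x)=\prod_{i\in E_l}\Psi(2^{r_i}x),\qquad f=\phi\sum_{l=1}^Jh(X_l).
\]
The limits below are taken along the sequence in that lemma, with $K$
fixed. By (b), on any bounded interval $(X_1,\ldots,X_J)$ converges in
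distribution to $J$ independent copies of $X$. Using (b) and Chebyshev's
inequality, we get
\begin{gather*}
 \norm f_2^2\to J\,\E h(X)^2\le C_\delta K,\\
 \limsup|\{f\ne0\}|\le dJ\,\PP(|X|\ge\alpha e^K)\le dC_\delta Ke^{-2K}.
\end{gather*}
By (a) and (b),
$\langle f,w_{n(E_l)}(\cdot-k)\rangle\to\gamma\langle\phi,\phi(\cdot-k)\rangle
=\gamma\delta_{k0}$. Only boundedly many $k$ contribute, so
$P^0_{0,n(E_l)}f-\gamma\phi X_l\to0$ uniformly.

By \eqref{eq:cover}, eventually $\max_l|X_l|>\alpha$ outside a subset of
$[0,1]$ of measure $\delta/2$. By \eqref{eq:smallvalues} there is
$\tau>0$, depending only on $\delta$, with $|\phi|\ge\tau$ outside a
subset of $[0,1]$ of measure $\delta/4$. On the rest of $[0,1]$ we
eventually have $P^*f>c\tau/2$. Take $f_K=2f/(c\tau)$ for a sufficiently
late member of the sequence, and enlarge $C_\delta$.
\end{proof}

\section{Exponential decay and proof of the main theorem}\label{sec:conclusion}

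We now combine the majorants with the maximal inequality for blocks. In
each term we maximize over the digits that the majorant ignores and sum
over all the others.

\begin{proposition}\label{prop:decay}
There are $C$ and $\theta<1$ such that, for every $s\ge1$, the functions
$H_j$ of Lemma~\ref{lem:reduction} satisfy
\[
 \sum_{j\ge0}\iint H_j^2\le C\theta^s\norm f_2^2.
\]
\end{proposition}
\begin{proof}
The constants $\lambda,C_1,C_2,c_*,C_*$ do not depend on $L$, and
$\beta_L=C_1\lambda^{-L/2}$. We may therefore fix $L$ so large that
\begin{equation}\label{eq:choice}
 C_*C_2L\beta_L^{1/2}\le c_*/2.
\end{equation}
Put $\beta=\beta_L$ and $\kappa=\kappa(L)$, and write $s=kL+s_0$ with
$1\le s_0\le L$.

Let $j\ge0$ and let $n$ be odd with $s(n)=s$. Count the ones of $2^jn$
from the lowest position upwards, and let $j_i$ be the position of the
one with number $iL+1$. This defines a sequence
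$\mathbf j=(j_0<\cdots<j_k)$ with $j_0=j$. The set $\mathcal N(\mathbf j)$
of all $n$ that give rise to $\mathbf j$ is a Cartesian product. Its
elements are specified by arbitrary words
$\omega_i\in\mathcal E_L(j_{i-1},j_i)$, $1\le i\le k$, and an arbitrary
odd integer $n^*=n_{j_k-j_0}$ with $s(n^*)=s_0$. By
\eqref{eq:Frecursion},
\[
 F_{j_0,n}=A^{\omega_1}\cdots A^{\omega_k}F_{j_k,n^*}.
\]

For $E\subseteq\{1,\ldots,k\}$, partition $\mathcal N(\mathbf j)$ into
classes $\mathcal C$ by fixing $n^*$ and the words $\omega_i$ with
$i\notin E$. Apply Proposition~\ref{prop:majorant} with $r_i=j_i-j_0$.
The function $G_{E,n}$ is the same for all $n$ in a class, so
\[
 \sup_{n\in\mathcal N(\mathbf j)}|F_{j_0,n}(y)|^2w_n(u)^2
 \le\sum_E\sum_{\mathcal C}G_{E,\mathcal C}(u)
 \max_{n\in\mathcal C}|F_{j_0,n}(y)|^2.
\]
Integrating and summing over $\mathbf j$ gives
\begin{equation}\label{eq:expansion}
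 \sum_j\iint H_j^2\le\sum_E(C_*\kappa)^{|E|}(1-c_*\kappa)^{k-|E|}\,\Sigma_E,
 \qquad
 \Sigma_E=\sum_{\mathbf j}\sum_{\mathcal C}
 \Bigl\lVert\max_{n\in\mathcal C}|F_{j_0,n}|\Bigr\rVert_2^2.
\end{equation}

To estimate $\Sigma_E$, fix $\mathbf j$ and $\mathcal C$, and put
\[
 g_{\mathcal C}=\Bigl(\prod_{i\notin E}A^{\omega_i}\Bigr)F_{j_k,n^*},\qquad
 \mu_E(\xi)=\prod_{i\in E}\mu_\xi(j_{i-1},j_i).
\]
The functions $F_{j_0,n}$, $n\in\mathcal C$, are obtained by applying the
operators $\prod_{i\in E}A^{\omega_i}$ to $g_{\mathcal C}$. The squared
moduli of the multipliers of these operators add up to $\mu_E$. Split
$g_{\mathcal C}$ into two parts, with Fourier transforms carried by
$\{\mu_E>\beta^{|E|}\}$ and by its complement. For the first part use
Lemma~\ref{lem:blocks}. For the second, bound the maximum by the square
function and use Plancherel's theorem. This gives
\begin{equation}\label{eq:class}
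 \Bigl\lVert\max_{n\in\mathcal C}|F_{j_0,n}|\Bigr\rVert_2^2
 \le2\int\min(\beta^{|E|},\mu_E)\,|\widehat g_{\mathcal C}|^2\frac{d\xi}{2\pi}
 \le2\beta^{|E|/2}\int\mu_E^{1/2}\,|\widehat g_{\mathcal C}|^2\frac{d\xi}{2\pi}.
\end{equation}
Moreover,
\[
 \sum_{\mathcal C}|\widehat g_{\mathcal C}(\xi)|^2
 =|\widehat f(\xi)|^2\,\mu^*_\xi(j_k)\prod_{i\notin E}\mu_\xi(j_{i-1},j_i),
 \qquad\mu^*_\xi(j)=\sum_{n^*}|\widehat w_{n^*}(2^{-j}\xi)|^2.
\]
Since $\widehat w_n(\xi)=\prod_{i\ge0}m_{\eps_i}(2^{-i-1}\xi)$, the number
$\mu^*_\xi(j)$ is the $\PP_\xi$-probability that the $s_0$th one from the
top lies at position $j$. Thus $\sum_j\mu_\xi^*(j)\le1$.

Now sum \eqref{eq:class} over $\mathcal C$, and then over
$j_0,j_1,\ldots,j_k$ in this order. By Lemma~\ref{lem:endpoints}, the sum
over $j_{i-1}$ contributes at most $C_2L$ if $i\in E$, and at most one
otherwise. Hence
\[
 \Sigma_E\le2\bigl(C_2L\beta^{1/2}\bigr)^{|E|}\norm f_2^2.
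\]
Insert this in \eqref{eq:expansion}. The binomial theorem and
\eqref{eq:choice} give
\[
 \sum_j\iint H_j^2
 \le2\bigl(1-c_*\kappa+C_*\kappa C_2L\beta^{1/2}\bigr)^k\norm f_2^2
 \le2(1-c_*\kappa/2)^k\norm f_2^2.
\]
As $k\ge s/L-1$, we may take $\theta=(1-c_*\kappa/2)^{1/L}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part~(i) follows from Lemma~\ref{lem:crude} for $s=0$, and from
Lemma~\ref{lem:reduction} and Proposition~\ref{prop:decay} for $s\ge1$.

For part~(ii), regard $f\mapsto M^t_sf(x)$ as a sublinear operator from
$L^p(\R)$ to $L^p([0,1]\times\R)$. Its norm is at most $C\theta^{s/2}$
for $p=2$, and at most $CC_0^s$ for $p=3/2$ and $p=4$ by
Lemma~\ref{lem:crude}. By Marcinkiewicz interpolation the norm decays
exponentially in $s$ for all $p$ in an interval $(p_0,p_1)$ containing
$2$. Now \eqref{eq:domination} gives \eqref{eq:carleson}.

Let $f\in C_c(\R)$. The kernel of $P^t_{J,0}$ has integral one, is
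bounded by $C2^J$, and vanishes for $|x-y|>d2^{-J}$. So
$P^t_{J,0}f\to f$ uniformly. If $2^J\le N<2^{J+1}$, one term of
\eqref{eq:binary} is $P^t_{J,0}$, and the others annihilate
$P^t_{J,0}f$. Lemma~\ref{lem:crude} therefore gives
\[
 |S^t_Nf-P^t_{J,0}f|\le\sum_{s\ge1}
 \min\bigl(C_0^{s+1}\norm{f-P^t_{J,0}f}_\infty,\ M^t_sf\bigr).
\]
The right side tends to zero at every $(t,x)$ where
$\sum_sM^t_sf(x)<\infty$, and by part~(i) this is almost every $(t,x)$.
By density and \eqref{eq:carleson}, $S^t_Nf(x)\to f(x)$ for almost every
$(t,x)$ whenever $f\in L^p(\R)$, $p_0<p<p_1$. Fubini's theorem gives the
pointwise assertion. For almost every $t$ the function $\sup_N|S^t_Nf|$
lies in $L^p(\R)$, so dominated convergence gives convergence in norm.
Finally, $S^t_Nf(x)$ depends only on the restriction of $f$ to
$[x-2R,x+2R]$. The pointwise assertion thus extends to all
$f\in L^2_{\mathrm{loc}}(\R)$, and so to $p_1\le p\le\infty$.

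For part~(iii), let $\mathcal X$ be the closure of $C_c(\R)$ in the
Banach space $L^1\cap L^\Phi$, where $L^\Phi$ carries the Luxemburg
norm. Every $f\in\mathcal X$ satisfies $\int\Phi(|f|)<\infty$. For fixed
$\delta$, the functions $f_K$ of Lemma~\ref{lem:spikes} tend to zero in
$\mathcal X$. Indeed, $\norm{f_K}_1\le(C_\delta Ke^{-K})^{1/2}$, and for
every $B>0$ the hypothesis on $\Phi$ gives
\[
 \int\Phi(B|f_K|)\le e^{-K}\Phi(Be^{K/2})
 +C_\delta K\sup_{x\ge e^{K/2}}\frac{\Phi(Bx)}{x^2}\longrightarrow0.
\]
For integers $l$ and $A\ge1$, let
\[
 \mathcal U_{l,A}=\bigl\{f\in\mathcal X:
 |\{x\in[l,l+1]:P^*f(x)>A\}|>1-1/A\bigr\}.
\]
If $f\in\mathcal U_{l,A}$, the defining inequality persists when $A$ is
slightly increased in the condition $P^*f>A$ and the supremum is
restricted to suitable finitely many $n$. Each $P^0_{0,n}$ is bounded
from $L^1$ to $L^\infty$, so $\mathcal U_{l,A}$ is open.

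The set $\mathcal U_{l,A}$ is also dense. If $g\in C_c(\R)$, then
$P^*g\in L^2(\R)$ by orthogonality. Choose $B$ such that $P^*g\le B$
outside a subset of $[l,l+1]$ of measure $1/(2A)$. With $\delta=1/(2A)$,
the functions $g+(A+B)f_K(\cdot-l)$ belong to $\mathcal U_{l,A}$ and tend
to $g$.

By Baire's theorem some $f$ lies in every $\mathcal U_{l,A}$. Then
$P^*f=\infty$ almost everywhere, and hence $\sup_N|S^0_Nf|=\infty$ almost
everywhere. If $\Phi(x)$ is comparable to $x^2/\log^2x$ at infinity,
then $\mathcal X\subseteq L^p(\R)$ for all $1\le p<2$, which gives the
last assertion.
\end{proof}

\section{Further observations}\label{sec:further}

\subsection{The range of exponents}
In contrast with Corollary~\ref{cor:invariant}, the inequality
\eqref{eq:carleson} does not extend to all $1<p<\infty$. The product
structure of Section~\ref{sec:separated} gives obstructions at both ends.

\begin{proposition}\label{prop:range}
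For every Daubechies filter of length at least four, \eqref{eq:carleson}
fails for all $p$ sufficiently close to $1$ and for all sufficiently
large $p$.
\end{proposition}
\begin{proof}
For $h\in C(\T)$ put
\[
 h^\sharp(t)=\int_\T h(t+z)\Psi(z)\,dz,\qquad
 \Theta(t,u)=\max\Bigl(\Bigl|\int_\T h\Bigr|,\ |h^\sharp(t)\Psi(u)|\Bigr).
\]
Let $f=\phi\prod_{i=1}^Mh(2^{r_i}\cdot)$, with the tuples of
Lemma~\ref{lem:product}. By that lemma,
\[
 P^t_{0,n(E)}f(t+u)=P^t_{0,0}\phi(t+u)\Bigl(\int_\T h\Bigr)^{M-|E|}
 \prod_{i\in E}h^\sharp(2^{r_i}t)\Psi(2^{r_i}u)+o(1),
\]
uniformly in $t\in[0,1]$ and $u$. The largest modulus of the main term
over all $E$ is
$|P^t_{0,0}\phi(t+u)|\prod_{i=1}^M\Theta(2^{r_i}t,2^{r_i}u)$. If
\eqref{eq:carleson} holds, Lemma~\ref{lem:product}(b) therefore gives
\[
 \norm\Theta_{L^p(\T^2)}^{pM}\int_0^1\norm{P^t_{0,0}\phi}_p^p\,dt
 \le2^pC_p\norm\phi_p^p\norm h_{L^p(\T)}^{pM}.
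\]
The integral is positive and $M$ is arbitrary, so
$\norm\Theta_p\le\norm h_p$.

Since $|\Psi|$ is not constant on $\{\Psi\ne0\}$, we have
$\norm\Psi_\infty>1$ and $\norm\Psi_1\norm\Psi_\infty>\norm\Psi_2^2=1$.
If $h\ge0$ has integral one and is concentrated near $0$, then
$h^\sharp$ is uniformly close to $\Psi$, and
$\norm\Theta_1>1=\norm h_1$. If $|h|\le1$ and $h$ is close to
$\operatorname{sign}\Psi$ in $L^1(\T)$, then
$\norm\Theta_\infty>1\ge\norm h_\infty$. These strict inequalities
persist for $p$ near $1$ and for large $p$, respectively.
\end{proof}

\subsection{The sequency order}
In applications the packets are often listed by increasing nominal
frequency, that is, as $w_{G(l)}$, where $G(l)=l\oplus\lfloor l/2\rfloor$
is the Gray code. Theorem~\ref{thm:main} and
Corollary~\ref{cor:invariant} hold for this order too. Indeed, $G$ maps
$[2^jl,2^j(l+1))$ onto $[2^jG(l),2^j(G(l)+1))$. A maximal run of ones of
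$N$ in positions $[j,j')$ thus contributes
$P^t_{j',G(N_{j'})}-P^t_{j,G(N_j)}$ to the $N$th partial sum. If there
are $i$ runs in higher positions, the two digit sums are $2i$ and
$2i+1$. Each digit sum again occurs at most once, so
\eqref{eq:domination} remains valid. For $2^J\le N<2^{J+1}$ the term with
digit sum zero is $P^t_{J+1,0}$ and the others annihilate $P^t_{J,0}f$,
so convergence follows as before. The divergence in part~(iii) comes
from unbounded terms $P^0_{0,n}f$ and holds for every ordering of the
index $n$.

\subsection{Other filters}
The formula \eqref{eq:magnitude} was needed only for the qualitative
properties of $\varrho$ used in Lemmas~\ref{lem:uncertainty} and
\ref{lem:endpoints}. The proofs apply to every finite real quadrature
mirror filter that has a continuous orthonormal scaling function and
satisfies $\frac12<|m_0(\xi)|^2<1$ for $0<|\xi|<\pi/2$. For the Haar
filter $|\Psi|=1$, and the variance in the proof of
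Lemma~\ref{lem:spikes} is zero. The construction for part~(iii) then
breaks down, as it must by Sj\"olin's theorem \cite{Sjolin}.

\end{document}
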